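\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sph{{\mathbb S}}
\def\O{\mathcal O}
\def\L{\mathcal L}
\def\U{\mathcal U}
\def\E{\mathcal E}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{{\sigma}}
\def\jr{\langle r\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-radial scattering for NLS in intermediary manifolds]{On scattering for NLS between Euclidean and hyperbolic space: non-radial data and the sharp borderline}
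\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation, with nonlinearity $|u|^{2\si}u$, on rotationally symmetric manifolds which lie between Euclidean and hyperbolic space and have volume growth $r^N$. Banica, Carles and Duyckaerts proved that radial solutions scatter if $\si>2/N$, in dimension $n\ge4$. We establish global Strichartz estimates without symmetry, and deduce asymptotic completeness in the energy space for $n\ge 2$, in a range which goes from $\si>2/n$ for arbitrary data to $\si\ge 2/N$ for radial data. We then show, without symmetry, that the borderline between long range and short range is $\si=1/N$. For $\si\le 1/N$, only the zero solution scatters. For $\si>1/N$, all data with finite energy and variance scatter in $H^1$, so do generic $H^1$ data, and every asymptotic state is attained.
\end{abstract}
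\maketitle

\section{Introduction}

Two exponents govern the large time behavior of the defocusing equation
\[
i\d_tu+\Delta u=|u|^{2\si}u,\quad x\in\R^n\quad;\quad u_{\mid t=0}=u_0\in H^1(\R^n).
\]
Throughout the paper, $n\ge2$ and $0<\si<2/(n-2)$, with no upper bound if $n=2$. We say that $u$ \emph{scatters in $X$} if $\|u(t)-e^{it\Delta}u_+\|_X\to0$ as $t\to+\infty$ for some $u_+\in X$. If $\si>2/n$, every solution scatters in $H^1$ \cite{GV,Nak99}; see \cite{TVZ2,Dodson} for $\si=2/n$. If $\si\le1/n$, only the zero solution scatters in $L^2$ \cite{Strauss,Barab}. In between, scattering is known for decaying data: if $|x|u_0\in L^2$, it holds in $L^2$ \cite{TY} and even in $H^1$ \cite{BGTV}. Weaker weights and random data are treated in \cite{SW}, and the final state problem in \cite{Nak01}.

On hyperbolic space, both exponents drop to zero. This was found for radial solutions in \cite{BCS,BCD}, and in general in \cite{IS,AP}; for the energy-critical power, see \cite{IPS,ZZZ}. To understand the transition, Banica, Carles and Duyckaerts \cite{BCD} considered the following manifolds, which come from \cite{BD}.

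\begin{notation}
For an integer $k\ge1$, $M=M_k^n$ is $\R^n$ with the metric
\[
dr^2+\phi(r)^2d\omega^2,\qquad \phi(r)=\sum_{j=0}^k\frac{r^{2j+1}}{(2j+1)!}.
\]
From now on, $\Delta$ is its Laplace--Beltrami operator. We set
\[
N=(2k+1)(n-1)+1,\qquad \Sigma=\{f\in H^1(M):\ rf\in L^2(M)\}.
\]
If $G$ is a closed subgroup of $O(n)$, then $H^1_G$ is the space of $G$-invariant functions in $H^1(M)$, $d$ is the smallest dimension of an orbit of $G$ in $\Sph^{n-1}$, and
\[
N_G=n+2kd.
\]
Thus $N_G=n$ if $G$ is trivial, and $N_G=N$ in the radial case $G=O(n)$.
\end{notation}

For the equation
\begin{equation}\label{nls}
i\d_tu+\Delta u=|u|^{2\si}u,\quad x\in M\quad;\quad u_{\mid t=0}=u_0\in H^1(M),
\end{equation}
it is proved in \cite[Theorem~1.6]{BCD} that radial solutions scatter in $H^1$ if $n\ge4$ and $\si>2/N$. A formal computation \cite[Remark~5.2]{BCD} predicts long range effects for $\si\le1/N$. We know of no scattering result on $M$ for non-radial data, or for $\si\le2/N$.

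We shall see that \eqref{nls} is globally well-posed in $H^1(M)$. Our first result contains the theorem just quoted.

\begin{theorem}\label{theo:CA}
Let $n\ge2$, $k\ge1$, let $G$ be a closed subgroup of $O(n)$, and assume
\[
\frac2{N_G}<\si<\frac2{n-2}.
\]
Then for every $u_0\in H^1_G$, the solution to \eqref{nls} scatters in $H^1(M)$. If $G=O(n)$, this also holds for $\si=2/N$.
\end{theorem}

No symmetry is needed when $\si>2/n$. In even dimension, invariance under the diagonal circle action on $\mathbb C^{n/2}$ already gives the range $\si>2/(n+2k)$, which tends to the hyperbolic range as $k\to\infty$.

\begin{corollary}\label{cor:S}
Under the assumptions of Theorem~\ref{theo:CA}, the wave operators $W_\pm:u_\pm\mapsto u_0$ and the scattering operator $S=W_+^{-1}W_-$ are homeomorphisms of $H^1_G$.
\end{corollary}

Our second result locates the short range/long range borderline. It does not depend on the symmetry, and lies at half the exponent reached in \cite{BCD}.

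\begin{theorem}\label{theo:border}
Let $n\ge2$, $k\ge1$ and $0<\si<2/(n-2)$.\\
$(1)$ If $\si\le1/N$, the only solution to \eqref{nls} which scatters in $L^2(M)$ is $u=0$.\\
$(2)$ If $\si>1/N$, then:
\begin{itemize}
\item[(a)] For every $u_0\in\Sigma$, the solution scatters in $H^1(M)$.
\item[(b)] The data for which the solution scatters in $H^1(M)$ form a dense $G_\delta$ subset of $H^1(M)$. The same holds within each $H^1_G$.
\item[(c)] For every $u_+\in H^1(M)$, there is a solution such that $\|u(t)-e^{it\Delta}u_+\|_{H^1}\to0$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
One would like to know that \emph{every} $H^1$ solution scatters when $\si>1/N$. Outside the range of Theorem~\ref{theo:CA}, we neither prove nor disprove this: we show that $e^{-it\Delta}u(t)$ always converges weakly, and that the convergence is strong off a meagre set of data. To our knowledge, the corresponding question on $\R^n$, for $1/n<\si<2/n$, is also open.
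\end{remark}

The main linear ingredient is the following. Call $(p,q)$ \emph{$G$-admissible} if
\[
2<p\le\infty,\quad 2\le q<\infty,\quad
n\Big(\frac12-\frac1q\Big)\le\frac2p\le N_G\Big(\frac12-\frac1q\Big),
\]
and \emph{$n$-admissible} if moreover $2/p=n(1/2-1/q)$.

\begin{theorem}\label{theo:Str}
Let $n\ge2$, $k\ge1$, and let $(p,q)$, $(\tilde p,\tilde q)$ be $G$-admissible. For all $G$-invariant $f$ and $h$,
\[
\Big\|e^{it\Delta}f+\int_0^te^{i(t-s)\Delta}h(s)ds\Big\|_{L^p(\R;L^q(M))}
\lesssim\|f\|_{L^2(M)}+\|h\|_{L^{\tilde p'}(\R;L^{\tilde q'}(M))}.
\]
\end{theorem}

The number $N_G$ is optimal here (Remark~\ref{rem:sharp}). Radial estimates for $n\ge3$ are due to Banica and Duyckaerts \cite{BD}, who left the non-radial case open. The results for asymptotically conic or hyperbolic ends \cite{HZ,Bouclet} do not apply to $M$.

Finally, we need the free dynamics. Let $J=\phi^{n-1}$, and define unitary operators on $L^2(M)$ by
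\[
D_tg(r,\omega)=\Big(\frac{J(r/t)}{tJ(r)}\Big)^{1/2}g\Big(\frac rt,\omega\Big),\qquad \U(t)=e^{ir^2/(4t)}D_t,\qquad t>0.
\]

\begin{proposition}\label{prop:free}
There is a unitary operator $\L$ on $L^2(M)$ such that for all $f\in L^2(M)$, $\|e^{it\Delta}f-\U(t)\L f\|_{L^2}\to0$ as $t\to+\infty$. If $f\in H^1(M)$, then $\|\nabla f\|_{L^2}=\frac12\|r\L f\|_{L^2}$.
\end{proposition}

The radial asymptotics is \cite[Proposition~1.11]{BCD}, and Ito and Skibsted \cite{ItS} developed linear scattering with this comparison dynamics on general expanding ends. We include a proof because it comes with the nonlinear argument.

Section~\ref{sec:Mor} contains the Morawetz inequalities. Theorems~\ref{theo:Str} and \ref{theo:CA} are proved in \S\ref{sec:Str} and \S\ref{sec:CA}. In \S\ref{sec:free} we study data in $\Sigma$ and obtain Proposition~\ref{prop:free}. Theorem~\ref{theo:border} and Corollary~\ref{cor:S} are proved in \S\ref{sec:border}.

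\section{Morawetz inequalities}\label{sec:Mor}

We write $\|\cdot\|_q$ for the norm of $L^q(M)$, $\jr=(1+r^2)^{1/2}$, and
\[
F(u)=|u|^{2\si}u,\quad \gamma=2\si+2,\quad \kappa=J'/J=\Delta r,\quad \nabla^\perp=\phi^{-1}\nabla_\omega.
\]
We fix a smooth function $\eta(r)\in[0,1]$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Note that $N\ge4$, and that $r\phi'\ge\phi$, so $\phi(\theta r)\ge\theta\phi(r)$ for $\theta\ge1$. Moreover,
\begin{equation}\label{eq:kappa}
r\kappa=N-1+\O(\jr^{-2}),\qquad \kappa'<0,\qquad
-\Delta\kappa\mathop{\sim}_{r\to\infty}\frac{(N-1)(N-3)}{r^3}.
\end{equation}
The expansions can be differentiated, since $\kappa$ is rational. The monotonicity follows from $(\phi')^2-\phi\phi''\ge1$, shown in the proof of \cite[Lemma~2.3]{BCD}.

In this section, $u\in C(\R;H^1)$ is either a free solution, in which case the terms containing $|u|^\gamma$ are to be deleted, or a solution to \eqref{nls} (see \S\ref{sec:CA}). Only the free case is used in \S\ref{sec:Str}. If $a$ is smooth and radial, and $\nabla a$, $\nabla^2a$, $\Delta^2a$ are bounded, the usual virial identities read
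\begin{align}
\frac d{dt}\int_Ma|u|^2&=2\IM\int_Ma'\,\overline u\,\d_ru,\label{eq:vir1}\\
\frac d{dt}\,2\IM\int_Ma'\,\overline u\,\d_ru&=\int_M\Big(4a''|\d_ru|^2+4a'\frac{\phi'}\phi|\nabla^\perp u|^2\label{eq:vir2}\\
&\qquad\qquad-(\Delta^2a)|u|^2+\frac{2\si}{\si+1}(\Delta a)|u|^\gamma\Big).\notag
\end{align}
If $u_0\in\Sigma$, then $u\in C(\R;\Sigma)$ and they also hold for $a=r^2$, by truncation of the weight.

\begin{lemma}[Morawetz inequality]\label{lem:Mor}
We have
\[
\int_\R\!\int_M\Big(\frac{|u|^2}{\jr^3}+\frac{|\nabla^\perp u|^2+|u|^\gamma}{\jr}\Big)
+\sup_{R\ge1}\frac1R\int_\R\!\int_{r\le R}|\nabla u|^2\lesssim\sup_t\|u(t)\|_2\|\nabla u(t)\|_2.
\]
\end{lemma}

\begin{proof}
The weight $a=r$ of \cite{BCD} must be modified in low dimension. Choose $r_1$ such that $\Delta\kappa<0$ for $r\ge r_1$. Let $\Psi$ be smooth, concave and nondecreasing, with $\Psi(s)=s$ near $0$ and $\Psi$ constant on $[\kappa(r_1),\infty)$. Set
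\[
h=\Psi(\kappa),\qquad a'(r)=\frac1{J(r)}\int_0^rJh=\frac1{J(r)}\int_0^rJ'\frac h\kappa.
\]
Then $\Delta a=h\gtrsim\jr^{-1}$, and $a$ is smooth on $M$ because $h$ is constant near the origin. The function $h/\kappa$ is nondecreasing and vanishes at $r=0$. Hence $0<a'<h/\kappa\le1$ and $a''=h-\kappa a'>0$ for $r>0$, while $a''(0)=h(0)/n>0$. In particular, $a'\phi'/\phi\gtrsim\jr^{-1}$. Finally,
\[
-\Delta^2a=-\Psi'(\kappa)\Delta\kappa-\Psi''(\kappa)(\kappa')^2
\]
is nonnegative, and $\gtrsim r^{-3}$ for large $r$.

Integrating \eqref{eq:vir2} in time, we control the terms in $\nabla^\perp u$ and $|u|^\gamma$, the term $\jr^{-3}|u|^2$ outside a compact set, and $|\nabla u|^2$ on any fixed compact set. Poincar\'e's inequality gives the rest of the first integral.

Now use \eqref{eq:vir2} with $a=(R^2+r^2)^{1/2}$. Here $0\le a'\le1$, $a''>0$, $a''\gtrsim1/R$ for $r\le R$, and $|\Delta^2a|\lesssim\jr^{-3}$ uniformly in $R\ge1$. The term in $\Delta^2a$ has just been estimated, and the lemma follows.
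\end{proof}

This estimate does not see a bump which travels to infinity. To exclude one, we apply the one-dimensional interaction argument of Planchon and Vega \cite{PV} to the mass carried by the spheres $\{r=\text{const}\}$, and deduce decay in the spirit of \cite{Vis}.

\begin{lemma}[Decay]\label{lem:decay}
In both the free and the nonlinear case, $\|u(t)\|_\gamma\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $v=J^{1/2}u$. For $r>0$, define by integration over $\Sph^{n-1}$
\begin{gather*}
\rho=\int|v|^2d\omega,\quad \jmath=2\IM\int\overline v\,\d_rv\,d\omega,\quad
e=\int\Big(|\d_rv|^2+\frac\si\gamma J|u|^\gamma\Big)d\omega,\\
\mathfrak f=J\int\Big(4\frac{\phi'}\phi|\nabla^\perp u|^2-(\Delta\kappa)|u|^2+\frac{2\si}{\si+1}\kappa|u|^\gamma\Big)d\omega.
\end{gather*}
Take $a'=b\in C_0^\infty(0,\infty)$ in the virial identities. Since
\begin{align*}
J|\d_ru|^2&=|\d_rv|^2-\tfrac\kappa2\d_r|v|^2+\tfrac{\kappa^2}4|v|^2,\\
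\Delta^2a&=b'''+2(\kappa b')'+\kappa^2b'+(\Delta\kappa)b,
\end{align*}
we obtain, in the sense of distributions,
\[
\d_t\rho+\d_r\jmath=0,\qquad \d_t\jmath+\d_r(4e-\d_r^2\rho)=\mathfrak f.
\]
Fix $\psi\in C_0^\infty(\R)$ with $\psi\ge\mathbf 1_{[-1,1]}$. Let $\tilde\rho=\psi*(\eta\rho)$, the convolution being in $r$, and define $\tilde\jmath$, $\tilde e$ likewise. These functions are bounded in $L^1(dr)$, and $\tilde\jmath^{\,2}\le4\tilde e\tilde\rho$ by Cauchy--Schwarz. They satisfy the above system with right hand sides
\[
g_1=\psi*(\eta'\jmath),\qquad g_2=\psi*\big(\eta\mathfrak f+4\eta'e+[\eta,\d_r^3]\rho\big).
\]
Both belong to $L^1(dt\,dr)$ by Lemma~\ref{lem:Mor}, once the derivatives of $\rho$ are moved onto $\psi$ and $\eta$. The bounded function $I(t)=\iint_{r'<r}\tilde\jmath(t,r)\tilde\rho(t,r')\,dr'dr$ satisfies
\[
I'=\int_\R\big(4\tilde e\tilde\rho-\tilde\jmath^{\,2}+(\d_r\tilde\rho)^2\big)dr+\O\big(\|g_1(t)\|_{L^1}+\|g_2(t)\|_{L^1}\big).
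\]
So $\d_r\tilde\rho\in L^2(dt\,dr)$, and $\|\tilde\rho\|_{L^\infty_r}^3\lesssim\|\tilde\rho\|_{L^1_r}\|\d_r\tilde\rho\|_{L^2_r}^2$ is integrable in time. As $\d_t\tilde\rho$ is bounded, $\|\tilde\rho(t)\|_{L^\infty}\to0$. Similarly $\int_M\jr^{-3}|u|^2$ is integrable and Lipschitz in $t$, and so tends to zero. Therefore $\sup_x\|u(t)\|_{L^2(B(x,1))}\to0$.

Since $M$ has bounded geometry, summing the Gagliardo--Nirenberg inequality over unit balls gives
\[
\|u\|_{2+4/n}^{2+4/n}\lesssim\sup_x\|u\|_{L^2(B(x,1))}^{4/n}\|u\|_{H^1}^2.
\]
We conclude by interpolation with the $H^1$ bound.
\end{proof}

\section{Strichartz estimates in intermediary manifolds}\label{sec:Str}

We prove Theorem~\ref{theo:Str}. By duality and the Christ--Kiselev lemma \cite{CK}, which applies since $\tilde p'<2<p$, it is enough to estimate $u=e^{it\Delta}f$. As in \cite{ST,BT}, we combine local smoothing and semiclassical estimates in an inner region with a parametrix in an outer region. Here the two regions depend on the energy and on the angular momentum. Until \S\ref{sub:sym}, the pair $(p,q)$ is $n$-admissible and no symmetry is assumed.

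\subsection{Spectral localization}\label{sub:LP}
If $e^{-sH}$ is a symmetric diffusion semigroup and $f\perp\ker H$, then for $1<q<\infty$ \cite[Chapter~IV]{Stein},
\[
\|f\|_q\lesssim\Big\|\Big(\int_0^\infty|sHe^{-sH}f|^2\frac{ds}s\Big)^{1/2}\Big\|_q.
\]
Take $H=-\Delta$ or $H=-\Delta_{\Sph^{n-1}}$; both commute with $e^{it\Delta}$. Suppose that the Strichartz estimate holds uniformly for functions with spectrum, relative to $\sqrt H$, in a dyadic interval $[\lambda,2\lambda)$. Denoting by $f_\lambda$ the corresponding components of $f$, Minkowski's inequality yields
\[
\|u\|_{L^pL^q}^2\lesssim\int_0^\infty\Big(\sum_\lambda\min\Big(s\lambda^2,\frac1{s\lambda^2}\Big)\|f_\lambda\|_2\Big)^2\frac{ds}s\lesssim\|f\|_2^2.
\]
We may thus assume that $\|f\|_2=1$, that $f$ has spectrum in $[\lambda,2\lambda]$ relative to $\sqrt{-\Delta}$, and that $f$ contains only spherical harmonics of degree $\ell$ with $L\le\ell+1<2L$. Here $L\ge1$ is dyadic, and $L=1$ accounts for the radial functions. All constants below are independent of $\lambda$ and $L$.

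\subsection{The inner region}
For dyadic $R\ge1$, let $\|\cdot\|_{(R)}$ be the norm of $L^2(\R\times\{r\le3R\})$, and $\mu_R=1/R+L/\phi(R)$. Then
\begin{equation}\label{eq:LS}
\|\nabla u\|_{(R)}^2\lesssim R\lambda,\qquad
\|u\|_{(R)}^2\lesssim\min\Big(R^3\lambda,\frac R\lambda\Big),\qquad
\|u\|_{(R)}^2\lesssim\frac{R\lambda}{\mu_R^2}.
\end{equation}
Only the last bound uses the angular localization. All of them follow directly from Lemma~\ref{lem:Mor}, except the bound $R/\lambda$. For that one, write $\iint\chi|u|^2=\iint\nabla\tilde u\cdot\nabla(\chi\overline u)$, with $\chi$ a cutoff at scale $R$ and $\tilde u=(-\Delta)^{-1}u$, and apply the lemma to $u$ and to $\tilde u$.

On a compact $n$-dimensional Riemannian manifold, for $\chi\in C_0^\infty(\R)$, $0<h\le1$ and $|I|\le h$, the operator $e^{it\Delta}\chi(h^2\Delta)$ is bounded from $L^2$ to $L^p(I;L^q)$ uniformly in $h$ \cite{BGT,ST}. On a fixed torus, the bound depends only on the ellipticity and on finitely many derivatives of the metric. Apply Duhamel's formula on intervals of length $h$, and sum the squares over these intervals and over dyadic $h$. This gives
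\begin{equation}\label{eq:ST}
\|w\|_{L^p(\R;L^q)}\lesssim\|w\|_{L^2(\R;H^{1/2})}+\|(i\d_t+\Delta)w\|_{L^2(\R;H^{-1/2})}.
\end{equation}

Let $A_1=\{r\le2\}$, and $A_R=\{R\le r\le2R\}$ for $R\ge2$. Take a maximal $R/10$-separated family $(x_i)$ in $A_R$, and $B_i=B(x_i,R/10)$. The manifold $M$ is simply connected with nonpositive curvature, and the $j$th derivative of its curvature tensor is $\O(\jr^{-2-j})$. Hence, after rescaling by $R$, the metrics on the balls $5B_i$ are uniformly elliptic and bounded in $C^\infty$, in normal coordinates. Also, the balls $4B_i$ have bounded overlap.

Apply \eqref{eq:ST} to $w=\beta u$, rescaled and transplanted to a torus, where $\beta\in C_0^\infty(3B_i)$ equals $1$ on $2B_i$. The commutator $[\Delta,\beta]$ has order one, and $\|\cdot\|_{H^{1/2}}^2\le\|\cdot\|_{L^2}\|\cdot\|_{H^1}$. Scaling back and using \eqref{eq:LS}, we find
\begin{equation}\label{eq:balls}
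\sum_i\|u\|_{L^p(\R;L^q(2B_i))}^2\lesssim\frac{\|u\|_{(R)}^2}{R^2}+\frac{\|u\|_{(R)}\|\nabla u\|_{(R)}}R\lesssim\min\Big(1,\frac\lambda{\mu_R}\Big).
\end{equation}
Let $\eps>0$ be a small constant, and $R_0\ge1$ the smallest dyadic number with $\mu_{R_0}\le\eps\lambda$. Since $\mu_R\ge2\mu_{2R}$, we can sum \eqref{eq:balls} over $R=1$ and $1<R<R_0$. We get $\|u\|_{L^p(\R;L^q(r\le R_0))}\lesssim1$.

\subsection{The outer region}
Let $r\ge R_0$, so that $1/r+L/\phi(r)\le\eps\lambda$. On harmonics of degree $\ell$,
\[
-J^{1/2}\Delta J^{-1/2}=-\d_r^2+\frac{\nu^2}{\phi^2}+W,\qquad \nu=\ell+\frac{n-2}2,
\]
where $W=\O(r^{-2})$ does not depend on $\ell$. The potential is integrable at infinity. The eigenfunction expansion on the half-line (see e.g. \cite[Chapter~4]{Yafaev}) therefore gives
\[
J^{1/2}u=\sum_\pm\sum_\ell\int_\lambda^{2\lambda}e^{-it\xi^2}y_\nu^\pm(r,\xi)g_\ell^\pm(\xi,\omega)\,d\xi,\qquad
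\sum_\ell\|g_\ell^\pm\|_{L^2(d\xi d\omega)}^2\lesssim1.
\]
Here $y^\pm_\nu\sim e^{\pm i\xi r}$ are the Jost solutions at energy $\xi^2$, and $g^\pm_\ell(\xi,\cdot)$ is a harmonic of degree $\ell$. By conjugation and time reversal, it suffices to treat the sign $+$. Set
\[
\zeta=\big(\xi^2-\nu^2\phi(r)^{-2}\big)^{1/2},\qquad
y_\nu^0=\Big(\frac\xi\zeta\Big)^{1/2}\exp\Big(i\xi r+i\int_r^\infty(\xi-\zeta)\Big).
\]
We take $\eps$ so small that $\xi/2\le\zeta\le\xi$ whenever $\xi\ge\lambda/10$ and $|\nu|\le4nL$. The functions $y^0_\nu$ and $\overline{y^0_\nu}$ solve $y''+\zeta^2y=\zeta^{1/2}(\zeta^{-1/2})''y$, where the coefficient on the right is $\O(r^{-2})$, and their Wronskian has modulus $2\xi$. The Volterra equation from $r=\infty$ then shows that
\[
|y_\nu^+-y_\nu^0|+\lambda^{-1}|\d_r(y_\nu^+-y_\nu^0)|\lesssim(\lambda r)^{-1}.
\]

\smallbreak\noindent\emph{The remainder.}
Let $E$ be the contribution of $y^+_\nu-y^0_\nu$ to $J^{1/2}u$, and $\delta=1/2-1/q$. By Plancherel's theorem in $t$, and since $\lambda R_0\ge1$, the functions $\lambda E$ and $\d_rE$ are bounded in $L^2(dt\,dr\,d\omega)$ on $r\ge R_0$. Bernstein's inequality on the sphere costs $(L/\phi)^{(n-1)\delta}\le\lambda^{(n-1)\delta}$, and the Gagliardo--Nirenberg inequality in $r$ costs $\lambda^\delta$. Thus $\|J^{-1/2}E\|_{L^2L^q}\lesssim\lambda^{n\delta-1}$. The time frequencies of $E$ are $\O(\lambda^2)$, so
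\[
\|J^{-1/2}E\|_{L^p(\R;L^q(r\ge R_0))}\lesssim\lambda^{1-2/p}\lambda^{n\delta-1}=1.
\]

\smallbreak\noindent\emph{The main term.}
Let $\chi\in C_0^\infty(1/2,4)$ be real and equal to $1$ on $[1,2]$. Let $\Pi_\ell$ be the projector on harmonics of degree $\ell$, with kernel $Z_\ell(\omega\cdot\omega')$. It remains to bound, from $L^2(d\xi d\omega)$ to $L^pL^q$, the operator
\[
T(t)g=\mathbf 1_{r\ge R_0}J^{-1/2}\sum_\ell\chi\Big(\frac{\ell+1}L\Big)\int e^{-it\xi^2}y_\nu^0(r,\xi)\chi\Big(\frac\xi\lambda\Big)\Pi_\ell g(\xi,\cdot)\,d\xi.
\]
By the $TT^*$ theorem \cite{KT}, it suffices to show that $T(0)$ is bounded on $L^2$ and that the kernel $K$ of $T(t)T(0)^*$ is $\O(|t|^{-n/2})$. We have
\begin{gather*}
K=\big(J(r)J(r')\big)^{-1/2}\sum_\ell I(\nu)Z_\ell(\omega\cdot\omega'),\\
I(\nu)=\int e^{i\Phi}\beta\,d\xi,\qquad \Phi=-t\xi^2+\int_{r'}^r\zeta,
\end{gather*}
where the amplitude $\beta$ is bounded in $C_0^\infty$ as a function of $(\xi/\lambda,\nu/L)$. By symmetry, assume $\varrho=r-r'\ge0$. Note that $\d_\xi\Phi+2t\xi\in[\varrho,2\varrho]$. Unless
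\begin{equation}\label{eq:stat}
\lambda^2t\ge1\quad\text{and}\quad\lambda t/4\le\varrho\le16\lambda t,
\end{equation}
the trivial bound and integration by parts give
\[
|I(\nu)|\lesssim_A\lambda(1+\lambda\varrho+\lambda^2|t|)^{-A}\quad\text{for all }A.
\]
For $t=0$, Schur's test for each $\ell$ yields the $L^2$ bound. Since $|Z_\ell|\lesssim L^{n-2}$ and $L/\phi\le\lambda$, we also get $|K|\lesssim|t|^{-n/2}$ whenever \eqref{eq:stat} fails.

Assume \eqref{eq:stat}, and put
\[
s=\frac1\lambda\int_{r'}^r\phi^{-2},\qquad \Gamma=\int_{r'}^r\phi^{-2}\zeta^{-3}.
\]
For $\xi\approx\lambda$ we have $\Gamma\approx s\lambda^{-2}$ and $\nu^2\Gamma\lesssim\varrho/\lambda\lesssim t$. Also $sL\le\eps$, because $\int_{r'}^\infty\phi^{-2}\le r'\phi(r')^{-2}\le1/\phi(r')$. We compute
\[
\d_\nu\Phi=-\nu\int_{r'}^r\phi^{-2}\zeta^{-1},\quad
\d_\xi^2\Phi=-2t-\nu^2\Gamma,\quad \d_\xi\d_\nu\Phi=\nu\xi\Gamma,\quad \d_\nu^2\Phi=-\xi^2\Gamma.
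\]
So $\Phi$ has exactly one critical point $\xi_c(\nu)$ in $[\lambda/10,20\lambda]$, and it lies in $[\lambda/8,16\lambda]$. The functions $\Phi/(\lambda^2t)$ and $\d_\nu\Phi/(sL)$ are bounded in $C^\infty$ in the variables $(\xi/\lambda,\nu/L)$. Stationary phase with a parameter gives
\[
I(\nu)=t^{-1/2}e^{i\Theta(\nu)}b(\nu),\qquad \Theta(\nu)=\Phi(\xi_c(\nu),\nu),\qquad |b^{(j)}|\lesssim L^{-j},
\]
with $b$ supported where $L/2\le\ell+1\le4L$. Moreover,
\[
|\Theta'|\approx s|\nu|,\qquad |\Theta''|=\frac{2t\xi_c^2\Gamma}{2t+\nu^2\Gamma}\approx s,\qquad |\Theta^{(j)}|\lesssim sL^{2-j}\quad(j\ge1).
\]
We claim that
\begin{equation}\label{eq:sphere}
\Big|\sum_\ell e^{i\Theta(\nu)}b(\nu)Z_\ell(\cos\theta)\Big|\lesssim s^{-(n-1)/2},\qquad 0\le\theta\le\pi.
\end{equation}

If $sL^2\le1$, the trivial bound $L^{n-1}$ suffices. Otherwise $L\ge1/\eps$ and $\nu\approx L$. For $\theta\le\pi/2$ we use the classical representation
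\[
Z_\ell(\cos\theta)=\sum_\pm e^{\pm i\nu\theta}c_\pm(\nu,\theta),\qquad
|\d_\nu^jc_\pm|\lesssim\nu^{n-2-j}(1+\nu\theta)^{-(n-2)/2}.
\]
It is obvious for $n=2$. For $n\ge3$, it follows by separating the two endpoints in Mehler's formula, which expresses $Z_\ell(\cos\theta)$ as a polynomial of degree $n-2$ in $\nu$ times $(\sin\theta)^{3-n}\int_{-\theta}^\theta e^{i\nu y}(\cos y-\cos\theta)^{(n-4)/2}dy$.

Poisson summation turns the sum in \eqref{eq:sphere} into a sum of integrals with amplitudes $bc_\pm$ and phases $\Theta(\nu)\pm\nu\theta-2\pi m\nu$, $m\in\Z$. If $m=0$ and $\theta\approx sL$, van der Corput's lemma gives the bound
\[
s^{-1/2}L^{n-2}(sL^2)^{-(n-2)/2}=s^{-(n-1)/2}.
\]
In all other cases the derivative of the phase has modulus $\gtrsim sL+|m|$, as $\eps$ is small. The integral is then $\O(L^{n-1}(sL^2+|m|L)^{-A})$ for all $A$, and since $L\ge sL^2\ge1$, these terms add up to $\O(s^{-(n-1)/2})$. For $\theta>\pi/2$, the relation $Z_\ell(-x)=(-1)^\ell Z_\ell(x)$ replaces $\theta$ by $\pi-\theta$ and $m$ by $m+1/2$, and no phase is stationary. This proves \eqref{eq:sphere}.

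Finally, $y(r)=\phi(r)\phi(r')\int_{r'}^r\phi^{-2}$ satisfies $y''=(\phi''/\phi)y\ge0$, $y(r')=0$ and $y'(r')=1$. Hence $\phi(r)\phi(r')s\ge\varrho/\lambda\gtrsim t$, and
\[
|K|\lesssim t^{-1/2}\big(\phi(r)\phi(r')s\big)^{-(n-1)/2}\lesssim t^{-n/2}.
\]
Theorem~\ref{theo:Str} is proved for $n$-admissible pairs.

\subsection{The gain due to symmetry}\label{sub:sym}
Let $f$ be $G$-invariant. By \S\ref{sub:LP} we may assume that $\|f\|_2=1$ and that $f$ has spectrum in $[\lambda,2\lambda]$. We make no angular localization.

For each $\omega$, the orbit map $G\to\Sph^{n-1}$ has rank at least $d$. So it is bi-Lipschitz on some $d$-dimensional disc in $G$, locally uniformly in $\omega$. By compactness, every orbit contains $\gtrsim\delta^{-d}$ points which are $\delta$-separated, for $0<\delta\le1$. For large $R$, take $\delta=R/\phi(R/2)\approx R^{-2k}$. It follows that the orbit of each center $x_i\in A_R$ contains $\gtrsim R^{2kd}$ points at mutual distance at least $R/2$; for bounded $R$ this is trivial. The corresponding images of $B_i$ lie in distinct balls $2B_j$. Therefore, at each time,
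\[
\sup_i\|u\|_{L^q(B_i)}^2\lesssim R^{-2kd}X^2,\qquad\text{where } X^2=\sum_j\|u\|_{L^q(2B_j)}^2,
\]
and so $\|u\|_{L^q(A_R)}\lesssim R^{-2kd(1/2-1/q)}X$. In view of \eqref{eq:balls}, the estimate
\begin{equation}\label{eq:gain}
\|u\|_{L^p(\R;L^q(A_R))}\lesssim R^{\frac2p-N_G(\frac12-\frac1q)}\min\Big(R\lambda,\frac1{R\lambda}\Big)^{\theta/2},\quad
\theta=\frac2p-n\Big(\frac12-\frac1q\Big),
\end{equation}
holds for $n$-admissible pairs. By \eqref{eq:LS}, it also holds for $p=q=2$. Any other $G$-admissible pair is an interpolate of $(2,2)$ and an $n$-admissible pair, with parameter $\theta\in(0,1)$. It satisfies \eqref{eq:gain} by H\"older's inequality. The first exponent in \eqref{eq:gain} is nonpositive, so the sum over dyadic $R\ge1$ is bounded uniformly in $\lambda$. This completes the proof of Theorem~\ref{theo:Str}.

\begin{remark}\label{rem:sharp}
Let $\mathcal C$ be an orbit of dimension $d$ in $\{r=R\}$, and $f=(1-10\operatorname{dist}(\cdot,\mathcal C)/R)_+$. As $R\to\infty$, the support of $f$ has volume $\approx R^{N_G}$, and $\|\nabla f\|_2\lesssim\|f\|_2/R$. Hence $|\langle e^{it\Delta}f,f\rangle|\ge\|f\|_2^2/2$ for $|t|\le cR^2$. The condition $2/p\le N_G(1/2-1/q)$ is therefore necessary. In particular, the enlarged radial range of \cite{BD} is false without symmetry.
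\end{remark}

\section{Asymptotic completeness in intermediary manifolds}\label{sec:CA}

The Ricci curvature of $M$ is bounded below, so $\|(1-\Delta)^{1/2}f\|_q\approx\|f\|_{W^{1,q}}$ for $1<q<\infty$ \cite{Bakry}. Thus Theorem~\ref{theo:Str} also holds with one derivative on each side. With the embedding $H^1\subset L^\gamma$, Kato's fixed point argument \cite[Chapter~4]{Caz} applies as on $\R^n$. Equation \eqref{nls} has a global solution $u\in C(\R;H^1)$, which is unique in $L^\infty_{\rm loc}H^1$ and belongs to $L^p_{\rm loc}W^{1,q}$ for all $n$-admissible pairs. The flow preserves $H^1_G$, the $L^2$ norm, and
\[
\E(u)=\|u\|_{H^1}^2+\frac1{\si+1}\|u\|_\gamma^\gamma.
\]
This regularity justifies \eqref{eq:vir1}--\eqref{eq:vir2}, by smoothing the datum and the source $F(u)$ in the linear equation.

\begin{proof}[Proof of Theorem~\ref{theo:CA}]
Suppose first that $\si>2/N_G$. There is a real number $m\in[n,N_G]$ with $2/m<\si<2/(m-2)$: take $m=n$ if $\si>2/n$, and $m$ slightly larger than $2/\si$ otherwise. For $p=2\gamma/(m\si)$, the pair $(p,\gamma)$ is $G$-admissible and $2<p<\gamma$. Let $X(I)=L^p(I;W^{1,\gamma})$. H\"older's inequality gives
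\begin{equation}\label{eq:NL}
\|F(u)\|_{L^{p'}(I;W^{1,\gamma'})}\lesssim\|u\|_{L^\infty(I;L^\gamma)}^{\gamma-p}\|u\|_{L^p(I;L^\gamma)}^{p-2}\|u\|_{X(I)}.
\end{equation}
By Theorem~\ref{theo:Str} and Lemma~\ref{lem:decay}, for $I=[T,T']$,
\[
\|u\|_{X(I)}\le C\E(u_0)^{1/2}+\eps(T)\|u\|_{X(I)}^{p-1},\qquad\text{with }\eps(T)\to0\text{ as }T\to\infty.
\]
For large $T$, continuity in $T'$ shows that $u\in X([T,\infty))$. Then \eqref{eq:NL} and the Strichartz estimates imply that $e^{-it\Delta}u(t)$ converges in $H^1$.

Now let $u$ be radial and $\si=2/N$. We take $m=N$, so $p=\gamma$. By \eqref{eq:NL}, the same conclusion holds once we know that $u\in L^\gamma(\R_+\times M)$. Lemma~\ref{lem:Mor} takes care of the region $r\le2$. Regard $w=\eta u$ as a radial function on $\R^N$, and note that $J\approx r^{N-1}$ for $r\ge1$. By \eqref{eq:kappa},
\begin{gather*}
i\d_tw+\Delta_{\R^N}w=F(w)+e_1+e_2,\\
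|e_1|\lesssim\mathbf 1_{r\ge1}r^{-3}(|u|+|\d_ru|),\qquad e_2=(\eta-\eta^{2\si+1})F(u).
\end{gather*}
Lemma~\ref{lem:Mor} gives $e_2\in L^{\gamma'}_{t,x}$ and $r^{3/2}e_1\in L^2_{t,x}$, whence $e_1\in L^2_tL_x^{2N/(N+2)}$. So the dual Strichartz norm of the error on $[T,\infty)\times\R^N$ tends to zero as $T\to\infty$.

We use two facts on the defocusing mass-critical equation in $\R^N$, with $A=\sup_t\|w(t)\|_{L^2(\R^N)}$. First, radial solutions with $L^2$ norm at most $A$ have $L^\gamma_{t,x}$ norm at most some $C(A)$ \cite{TVZ2}. Second, an approximate solution bounded by $A$ in $L^\infty L^2$ and by $B$ in $L^\gamma_{t,x}$, whose error has dual Strichartz norm at most $\eps(A,B)$, is within distance $1$ in $L^\gamma_{t,x}$ of the exact solution with the same datum \cite[\S3]{TVZ1}. Take $B=C(A)+2$ and $T$ large. If the norm of $w$ in $L^\gamma([T,T']\times\R^N)$ is at most $B$, it is then at most $B-1$. By continuity in $T'$, $w\in L^\gamma([T,\infty)\times\R^N)$.
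\end{proof}

\section{Weighted data and the free dynamics}\label{sec:free}

For a free or nonlinear solution $u$ and $t\ge1$, set
\[
w(t)=e^{-ir^2/(4t)}u(t),\qquad z(t)=\U(t)^{-1}u(t)=D_t^{-1}w(t).
\]
Let $\mathcal D=C_0^\infty(\{r>0\})$. For $g\in\mathcal D$, direct computation gives
\begin{equation}\label{eq:Cook}
(i\d_t+\Delta)\U(t)g=e^{ir^2/(4t)}\Delta D_tg,\qquad \|\Delta D_tg\|_2\le C_gt^{-2}.
\end{equation}
Consequently, omitting the last term in the free case,
\begin{equation}\label{eq:weak}
i\frac d{dt}\langle z,g\rangle=\langle\nabla w,\nabla D_tg\rangle+\langle F(w),D_tg\rangle.
\end{equation}
If $h\in H^1$ is supported in $\{r\ge1\}$ and $\theta\ge1$, then
\begin{equation}\label{eq:dil}
\|\nabla D_\theta h\|_2\lesssim\theta^{-1}\big(\|\nabla h\|_2+\|h/r\|_2\big),\qquad
\|D_\theta h\|_\gamma^\gamma\lesssim\theta^{-N\si}\|h\|_\gamma^\gamma.
\end{equation}
Indeed, $\phi(\theta r)\ge\theta\phi(r)$, $J(\theta r)\approx\theta^{N-1}J(r)$ for $r\ge1$, and
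\[
\d_rD_\theta h=\theta^{-1}D_\theta\Big(\d_rh+\tfrac12\big(\kappa(r)-\theta\kappa(\theta r)\big)h\Big).
\]
By density, \eqref{eq:weak} extends to all $g\in H^1$ which vanish near the origin. We also have Hardy's inequality $\|h/\jr\|_2\lesssim\|\nabla h\|_2$ on $H^1(M)$, even for $n=2$, because
\[
\operatorname{div}\big(r\jr^{-2}\d_r\big)=\jr^{-2}\big(1+r\kappa-2r^2\jr^{-2}\big)\gtrsim\jr^{-2}.
\]

The next lemma adapts the Euclidean arguments of Tsutsumi and Yajima \cite{TY} (Step~2) and of Burq, Georgiev, Tzvetkov and Visciglia \cite{BGTV} (Step~3). There is no pseudo-conformal symmetry on $M$. However, the pseudo-conformal law of $\R^N$ survives as an inequality, up to an error which Lemma~\ref{lem:Mor} controls.

\begin{lemma}\label{lem:Sigma}
Let $u_0\in\Sigma$, and let $u$ be the free solution, or the solution to \eqref{nls} with $\si>1/N$. As $t\to+\infty$, $z(t)$ has a limit $z_+$ in $L^2$, and $\|\nabla u(t)\|_2\to\frac12\|rz_+\|_2$.
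\end{lemma}

\begin{proof}
We treat the nonlinear case; in the free case, delete the nonlinear terms.

\emph{Step 1: the pseudo-conformal energy.} Let
\[
Y=\|ru\|_2^2,\qquad P=\frac{\|u\|_\gamma^\gamma}{\si+1},\qquad Q=\|\nabla w\|_2^2+P.
\]
By \eqref{eq:kappa}, $\Delta r^2=2N+\O(\jr^{-2})$ and $\Delta^2r^2=\O(\jr^{-4})$. Since $r\phi'\ge\phi$, \eqref{eq:vir2} and Lemma~\ref{lem:Mor} give
\[
Y''\ge8\|\nabla u\|_2^2+4N\si P-4h(t),\qquad 0\le h\in L^1(\R).
\]
We have $t^2Q=t^2(\|\nabla u\|_2^2+P)-tY'/4+Y/4$. By conservation of energy, $(t^2Q)'\le t\big((2-N\si)P+h\big)$, that is,
\[
(tQ)'\le-\|\nabla w\|_2^2-(N\si-1)P+h\le-cQ+h,\qquad c>0.
\]
Thus $Q\in L^1(1,\infty)$, and $tQ(t)$ has a limit, which must be zero.

\emph{Step 2: convergence in $L^2$.} Fix $s\ge1$ and use \eqref{eq:weak} with $g=D_s^{-1}(\eta w(s))$, so that $D_tg=D_{t/s}(\eta w(s))$. By \eqref{eq:dil} and the inequalities of Hardy and Young, for $t\ge s$,
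\begin{align*}
\Big|\frac d{dt}\langle z(t),g\rangle\Big|
&\lesssim\frac stQ(t)^{1/2}Q(s)^{1/2}+Q(t)^{1/\gamma'}\Big(\Big(\frac st\Big)^{N\si}Q(s)\Big)^{1/\gamma}\\
&\lesssim Q(t)+\Big(\frac st\Big)^{\min(2,N\si)}Q(s).
\end{align*}
Also $\|z(s)-g\|_2=\|(1-\eta)w(s)\|_2\lesssim Q(s)^{1/2}$. Since $\|z(t)\|_2$ is constant,
\[
\|z(t)-z(s)\|_2^2=-2\RE\langle z(t)-z(s),z(s)\rangle\lesssim\int_s^\infty Q+sQ(s)+Q(s)^{1/2}.
\]
The right hand side tends to zero as $s\to\infty$, so $z(t)$ converges.

\emph{Step 3: the kinetic energy.} Let $y_R(t)=\|(r-R)_+z(t)\|_2^2=\int_M(r/t-R)_+^2|u|^2$. By \eqref{eq:vir1},
\[
|y_R'|=\frac4t\Big|\IM\int_M\Big(\frac rt-R\Big)_+\overline w\,\d_rw\Big|\le\frac4t\,y_R^{1/2}Q^{1/2}.
\]
Hence $y_R(t)^{1/2}\le y_R(s)^{1/2}+2\int_s^\infty Q(\tau)^{1/2}d\tau/\tau$ for $t\ge s$. Choosing first $s$ and then $R$ large, we see that $\lim_{R\to\infty}\limsup_{t\to\infty}y_R(t)=0$. With Step~2, this gives $\|rz(t)\|_2\to\|rz_+\|_2$. Finally,
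\[
\Big|\|\nabla u(t)\|_2-\tfrac12\|rz(t)\|_2\Big|\le\|\nabla w(t)\|_2\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
By Lemma~\ref{lem:Sigma} and density, $\U(t)^{-1}e^{it\Delta}$ converges strongly on $L^2$ to an isometry $\L$. The identity $\|\nabla f\|_2=\frac12\|r\L f\|_2$ holds on $\Sigma$, and extends to $H^1$ by density. For $g\in\mathcal D$, \eqref{eq:Cook} shows that $e^{-it\Delta}\U(t)g$ has a limit $f$ in $L^2$, and then $\L f=g$. So $\L$ is onto.
\end{proof}

\section{The short range/long range borderline}\label{sec:border}

\begin{proof}[Proof of Theorem~\ref{theo:border}, $(1)$]
We follow the method of \cite{Strauss,Barab}, and make the computation of \cite[Remark~5.2]{BCD} rigorous. If $u$ scatters in $L^2$, then $z(t)\to z_+=\L u_+$ in $L^2$. As $\si\le1/N\le1/4$, we have $F(z(t))\to F(z_+)$ in $L^1_{\rm loc}$. Moreover, $t^{N-1}J(r)/J(tr)$ converges to a positive function $c(r)$, locally uniformly in $r>0$. For $g\in\mathcal D$, \eqref{eq:Cook} and \eqref{eq:weak} yield
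\begin{align*}
i\frac d{dt}\langle z,g\rangle&=\int_M\Big(\frac{J(r)}{tJ(tr)}\Big)^\si F(z)\overline g+\O(t^{-2})\\
&=t^{-N\si}\Big(\int_Mc^\si F(z_+)\overline g+o(1)\Big).
\end{align*}
The function $\langle z,g\rangle$ is bounded and $t^{-N\si}$ is not integrable, so the last integral vanishes. Since $g$ is arbitrary, $z_+=0$, and $\|u_0\|_2=\|z_+\|_2=0$.
\end{proof}

\begin{lemma}\label{lem:Omega}
Let $\si>1/N$. For every $u_0\in H^1$, $e^{-it\Delta}u(t)$ has a weak limit $\Omega u_0$ in $H^1$ as $t\to+\infty$. The map $\Omega$ is weakly sequentially continuous, and
\begin{equation}\label{eq:defect}
\lim_{t\to+\infty}\|u(t)-e^{it\Delta}\Omega u_0\|_{H^1}^2=\E(u_0)-\|\Omega u_0\|_{H^1}^2=:\delta(u_0).
\end{equation}
\end{lemma}

\begin{proof}
For $g\in\mathcal D$, the function $D_tg$ is $\O(t^{-N/2})$, and its support has volume $\O(t^N)$. By H\"older's inequality, $|\langle F(w),D_tg\rangle|$ is $\O(\|u\|_2^{2\si+1}t^{-N\si})$ if $\si\le1/2$, and $\O(\|u\|_{2\si+1}^{2\si+1}t^{-N/2})$ if $\si>1/2$. By \eqref{eq:Cook} and \eqref{eq:weak}, $z(t)$ has a weak limit $z_+$ in $L^2$, and
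\begin{equation}\label{eq:unif}
|\langle z(t)-z_+,g\rangle|\le Ct^{1-\min(2,N\si)},
\end{equation}
where $C$ depends only on $g$ and on an upper bound for $\E(u_0)$. By Proposition~\ref{prop:free}, $e^{-it\Delta}u(t)$ converges weakly to $\Omega u_0=\L^{-1}z_+$ in $L^2$, hence in $H^1$.

At fixed time, the flow of \eqref{nls} is weakly sequentially continuous on $H^1$, by local compactness and uniqueness in $L^\infty_{\rm loc}H^1$. The uniformity in \eqref{eq:unif} passes this property to $\Omega$. Finally, Lemma~\ref{lem:decay} gives $\|u(t)\|_{H^1}^2\to\E(u_0)$, and \eqref{eq:defect} follows by expanding the square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:border}, $(2)$]
By Lemma~\ref{lem:Omega}, $\delta\ge0$, and $u$ scatters in $H^1$ if and only if $\delta(u_0)=0$.

(a) If $u_0\in\Sigma$, Lemma~\ref{lem:Sigma} and Proposition~\ref{prop:free} give
\[
\E(u_0)=\lim_{t\to+\infty}\|u(t)\|_{H^1}^2=\|z_+\|_2^2+\tfrac14\|rz_+\|_2^2=\|\Omega u_0\|_{H^1}^2.
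\]

(b) For the norm topology, $\E$ is continuous and $u_0\mapsto\|\Omega u_0\|_{H^1}$ is lower semicontinuous. So the sets $\{\delta<1/j\}$ are open, and $\{\delta=0\}$ is a $G_\delta$. It contains $\Sigma$, and $\Sigma\cap H^1_G$ is dense in $H^1_G$.

(c) We use the compactness method of Nakanishi \cite{Nak01}. Let $u^j$ be the solution with $u^j(j)=e^{ij\Delta}u_+$. By Lemma~\ref{lem:decay} for the free equation, $\E(u^j(0))\to\|u_+\|_{H^1}^2$. We have $\U(j)^{-1}u^j(j)\to\L u_+$, so \eqref{eq:unif} at $t=j$ shows that $\Omega u^j(0)\rightharpoonup u_+$. Along a subsequence, $u^j(0)\rightharpoonup u_0$ in $H^1$. Then $\Omega u_0=u_+$ and $\E(u_0)\le\|u_+\|_{H^1}^2$, so $\delta(u_0)=0$. Note that $u_0\in H^1_G$ if $u_+\in H^1_G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
Here $\si\ge2/N$, so $\Omega$ maps $H^1_G$ onto itself by the above. Suppose that two solutions $u,\tilde u$ in $H^1_G$ have the same asymptotic state. Both belong to $L^p(\R_+;L^\gamma)$, with $p$ as in \S\ref{sec:CA}. Duhamel's formula from $+\infty$ gives, in the norm of $L^p([T,\infty);L^\gamma)$,
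\[
\|u-\tilde u\|\lesssim\big(\|u\|+\|\tilde u\|\big)^{p-2}\|u-\tilde u\|.
\]
Taking $T$ large, we get $u=\tilde u$.

Thus $\Omega$ is a weakly sequentially continuous bijection of $H^1_G$, and $\|\Omega u_0\|_{H^1}^2=\E(u_0)$. This identity implies that $\Omega$ is continuous. If $\Omega u_0^j\to\Omega u_0$, it also implies that $u_0^j$ is bounded, that $u_0^j\rightharpoonup u_0$ by injectivity, and that $\E(u_0^j)\to\E(u_0)$. Hence $u_0^j\to u_0$ in $H^1$. So $W_+=\Omega^{-1}$ is a homeomorphism, and so is $W_-$ by time reversal.
\end{proof}

\end{document}
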